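# Least favourable configurations for multi-arm multi-stage designs in which arms eliminate one another

Claude

*Autonomous unpublished manuscript*

## Abstract

Many multi-stage designs drop an arm once it falls too far behind the other arms. Their worst case is difficult to locate, because improving an inferior arm can help the best arm by removing one of its rivals. Tamhane and Bechhofer conjectured in 1977 that, for their two-stage procedure, the probability of correct selection is smallest when all the inferior arms have the same mean. This was later proved for two stages, while designs with more stages, including Paulson's procedure of 1964, have had to rely on conservative bounds. We prove the statement for any number of arms, any number of stages and any boundaries, for normal outcomes with a common variance. It holds for every dropping rule that is monotone in the amounts by which an arm trails the others, with or without a control arm. For these designs we also prove that the familywise error rate is largest under the global null and that, without early stopping for efficacy, the sample size is stochastically largest when all means are equal. We then show by example that the result can fail for unequal variances or other dropping rules.

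## 1 Introduction

Studies that compare several treatments can save many observations by dropping poor arms at interim analyses. A natural reason to drop an arm is that it has fallen well behind the leader. Rules of this kind go back to Paulson (1964). They are widely used to select among simulated systems (Kim and Nelson, 2001; Hong et al., 2021) and have been proposed for clinical trials (Kelly et al., 2005).

To size such a study one needs its worst case. With a single analysis, the least favourable configuration is the *slippage configuration*, in which all inferior arms share the largest mean they are allowed (Bechhofer, 1954). This follows because raising an inferior arm can only hurt the best arm. Once arms eliminate one another, that is no longer true of individual data sets.

Tamhane and Bechhofer (1977) conjectured that slippage remains least favourable for their two-stage procedure. Miescke and Sehr (1980) proved this for three arms, and Sehr (1988) and Bhandari and Chaudhuri (1990) for any number of arms. For further work on two stages see Santner and Hayter (1993). With more stages, procedures based on the distance to the leader are calibrated by lower bounds that ignore eliminations among the inferior arms (Paulson, 1964; Fabian, 1974; Tamhane, 1980; Hartmann, 1988). Frazier (2014) obtained a tight bound by constructing a different procedure. In trials with a control, error control has been studied when arms are compared only with the control (Magirr et al., 2012) and when the number of arms at each stage is fixed in advance (Stallard and Friede, 2008; Wason et al., 2017). We know of no earlier determination of the exact worst case for general multi-stage rules based on the distance to the leader.

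We find the exact worst case of three quantities: (i) the familywise error rate; (ii) the power, which without a control is the probability of correct selection; (iii) the sample size.

One step of our proof resembles an argument that Greenstreet et al. (2023) used to study a change of control in a platform trial. They split a cumulative statistic into its pre-change and post-change parts. The first part shifts the boundaries faced by the second, and the ranking of the arms at the change fixes the sign of that shift. We make a similar split at an artificial change time, when the means of the inferior arms switch to their least favourable value. The ranking at that time signs the contrasts between all neighbouring arms at once, and we show that postponing the change can only help the best arm.

Two ingredients are borrowed from other work. Ordering configurations by their spacings comes from work on competing Brownian particles (Sarantsev, 2019), and Lemma A.1 is a version of the comparison known there, for which we give a direct proof. Exchanging the data of two arms is a classical device (Bechhofer et al., 1968; Hollander et al., 1977).

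Section 2 defines the designs and gives the result on type I error. Section 3 states the comparison theorem on which all the results rest. Sections 4 and 5 treat power and sample size. Section 6 studies an example, and Section 7 discusses the scope of the results. The proofs are in the appendices and rely on none of the cited results.

## 2 Notation and type I error control

Consider $K\ge2$ experimental arms and a control. Outcomes are independent and normal with variance $\sigma^2$. Only differences between arms are used, so we take the control mean to be $0$ and write $\theta_k$ for the mean of arm $k$. The null hypotheses are $H_k:\theta_k\le0$.

Analysis $j=1,\dots,J$ takes place when each remaining experimental arm has $n_j$ observations, where $0=n_0<n_1<\dots<n_J$. Let $\Delta_j=n_j-n_{j-1}$. Let $S_{k,j}$ be the sum of the first $n_j$ outcomes on arm $k$, which is defined whether or not they are all observed. Let $C_j$ be $n_j$ times the control sample mean at analysis $j$. Any fixed allocation to the control is allowed. The usual $Z$ statistic is a positive multiple of $S_{k,j}-C_j$, so we put the boundaries on this scale.

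The *deficit* of arm $k$ against another experimental arm $l$ is
$$
D_{k,l,j}=\begin{cases}(S_{l,j}-S_{k,j})^+&\text{if $l$ is still in the trial at analysis $j$,}\\ 0&\text{otherwise.}\end{cases}
$$

**Definition 2.1.** A *monotone design* consists of boundaries $u_j\in[-\infty,\infty]$ and Borel functions $d_j:\mathbb R\times[0,\infty)^{K-1}\to\{0,1\}$. Each $d_j$ is nondecreasing in every argument and symmetric in the last $K-1$ arguments. Analysis $j$ proceeds as follows.

1. If some remaining arm has $S_{k,j}-C_j\ge u_j$, then $H_k$ is rejected for each such arm, the remaining arm with the largest sum is selected, and the trial stops.
2. Otherwise every remaining arm $k$ with $d_j\big(C_j-S_{k,j};(D_{k,l,j})_{l\ne k}\big)=1$ is dropped.

The trial ends without a selection if no arm remains or if the last analysis passes without a crossing.

Ties have probability zero. The definition includes the following rules, and any combination of them by "and" or "or":

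- a *gap rule*, which drops an arm whose largest deficit exceeds $g_j\ge0$;
- a *drop-the-losers rule*, which drops an arm with at least $m_j$ positive deficits;
- a *futility rule*, which drops an arm when $S_{k,j}-C_j$ is below a lower boundary.

Let $\mathrm{FWER}(\theta)$ be the probability of rejecting at least one true $H_k$. The first theorem states that boundaries calculated under the global null, taking full credit for the dropping rule, give strong control.

**Theorem 2.1.** *For every monotone design and every $\theta\in\mathbb R^K$,*
$$\mathrm{FWER}(\theta)\le \mathrm{FWER}(0,\dots,0).$$
*This remains true if, instead of the trial stopping, arms that cross $u_j$ leave after that analysis and the others continue under the same rules.*

The proof of Theorem 2.1 is in Appendix B. As usual when credit is taken for dropping arms, the dropping rule is binding.

## 3 Comparing the retained data

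At any time, the data retained on a group of arms can be summarised by their sums in decreasing order. Fix $m^*\ge1$ and let $\mathcal Y$ be the set of vectors $y=(y_1\ge\dots\ge y_m)$ of length $|y|=m\le m^*$, including the empty vector. Write $\operatorname{top}(y)=y_1$, with $\operatorname{top}(\emptyset)=-\infty$.

Comparing such vectors entry by entry is not enough, as a higher leader eliminates more arms. We also need to compare the contrasts between neighbours.

**Definition 3.1.** Write $y\preceq y'$ if $|y|\le|y'|$ and, with $m=|y|$,
$$0\le y'_1-y_1\le y'_2-y_2\le\dots\le y'_m-y_m .$$
A function $f:\mathcal Y\to\mathbb R$ is *antitone* if $y\preceq y'$ implies $f(y)\ge f(y')$.

Thus $y\preceq y'$ means that $y$ has no more arms than $y'$, its leader is no higher, and each of its spacings $y_{r-1}-y_r$ is at least as wide. Every initial segment of $y$ is $\preceq y$.

Let $G$ be a group of at most $m^*$ arms. A *symmetric scheme* on $G$ is a sequence of random sets $G=A_1\supseteq\dots\supseteq A_J$ with two properties. The set $A_{j+1}$ is a Borel function of $(S_{k,i})_{k\in G,\,i\le j}$, and permuting the data of the arms permutes the sets in the same way. Define the ranked vectors before and after the $j$th round of dropping by
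$$Y_j=\text{ranked }(S_{k,j})_{k\in A_j},\qquad Y_j^+=\text{ranked }(S_{k,j})_{k\in A_{j+1}} .$$

We compare the scheme with a *reference chain* of $m^*$ arms that all have mean $\theta^*$ and are thinned by maps $R_j:\mathcal Y\to\mathcal Y$. The vector $Y_1^*$ consists of $m^*$ independent $N(\theta^*\Delta_1,\sigma^2\Delta_1)$ variables, ranked. For $j\ge2$, the vector $Y_j^*$ is obtained by adding independent $N(\theta^*\Delta_j,\sigma^2\Delta_j)$ variables to the entries of $R_{j-1}(Y^*_{j-1})$ and ranking.

The next theorem states that the whole history of the group lies stochastically below that of the reference chain.

**Theorem 3.1.** *Suppose that $\theta_k\le\theta^*$ for all $k\in G$. Suppose also that, for $j<J$, the map $R_j$ is Borel and preserves $\preceq$, and that $Y_j^+\preceq R_j(Y_j)$. Then*
$$E\,\Phi(Y_1,\dots,Y_J)\ \ge\ E\,\Phi(Y_1^*,\dots,Y_J^*)$$
*for every bounded Borel $\Phi:\mathcal Y^J\to\mathbb R$ that is antitone in each argument.*

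The proof of Theorem 3.1 is in Appendix A. It has two steps. First, widening a pre-change contrast increases the expectation of any antitone function after further data have been added. Second, the higher of two neighbouring arms is the more likely to have the larger mean, so on average the true means widen the contrasts.

## 4 Power

**Definition 4.1.** The *power* for arm 1, written $\Pi(\theta)$, is the probability that arm 1 is selected.

Trials are commonly sized with one arm at a clinically relevant effect $\delta_1$ and the others at an uninteresting effect $\delta_0<\delta_1$. The following theorem shows that this configuration is least favourable for every monotone design.

**Theorem 4.1.** *For every monotone design, if $\theta_1\ge\delta_1$ and $\theta_k\le\delta_0$ for all $k\ge2$, then*
$$\Pi(\theta)\ge\Pi(\delta_1,\delta_0,\dots,\delta_0).$$

The proof of Theorem 4.1 is in Appendix B.

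### 4.1 When there is no control arm

Call a monotone design a *selection design* if $u_j=\infty$ for $j<J$, $u_J=-\infty$, and each $d_j$ ignores its first argument and is $0$ when all deficits are $0$. The control then plays no part and the leader is never dropped. The best arm remaining at analysis $J$ is selected, and sampling can end as soon as one arm is left.

With a gap rule, $J=2$ gives the procedure of Tamhane and Bechhofer (1977). Taking $n_j=j$ and $g_j=(a-\lambda j)^+$ gives the procedure of Paulson (1964).

**Theorem 4.2.** *For every selection design and every $\delta>0$,*
$$\min\Big\{\Pi(\theta):\ \theta_1-\max_{k\ge2}\theta_k\ge\delta\Big\}=\Pi(\delta,0,\dots,0).$$

The proof of Theorem 4.2 is in Appendix B. The theorem contains the Tamhane–Bechhofer conjecture and extends it to any number of stages. A design meets the indifference-zone requirement at level $P^*$ if and only if $\Pi(\delta,0,\dots,0)\ge P^*$, so no Bonferroni or other bounding step is needed.

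## 5 Sample size

Let $N_j$ be the number of experimental arms that remain in the trial for stage $j$. When there is no early stopping for efficacy, these numbers are jointly largest when the arms have equal means.

**Theorem 5.1.** *Consider a monotone design with $u_j=\infty$ for $j<J$, and let $\theta^*=\max_k\theta_k$. For every function $h$ that is nondecreasing in each argument,*
$$E_\theta\,h(N_1,\dots,N_J)\le E_{(\theta^*,\dots,\theta^*)}\,h(N_1,\dots,N_J).$$
*For a selection design the right-hand side does not depend on $\theta^*$.*

The proof of Theorem 5.1 is in Appendix B.

A selection design takes $\sum_j\Delta_jN_j\mathbf 1\{N_j\ge2\}$ observations over $\sum_j\mathbf 1\{N_j\ge2\}$ stages. Both are nondecreasing in the $N_j$, so their means and all their quantiles are largest at equal means. Together with Theorem 4.2, this reduces the minimax design problem for any number of stages to two configurations. One minimises the expected sample size at $(0,\dots,0)$, subject to $\Pi(\delta,0,\dots,0)\ge P^*$.

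## 6 Motivating trial example

We take the operating characteristics of the TAILoR trial as reported by Greenstreet et al. (2023). There are $K=3$ experimental arms, $\sigma=1$, $\delta_1=0.545$ and $\delta_0=0.178$, with a one-sided familywise error rate of 5% and power of 90%. Case 1 adds a gap rule to such a trial. Case 2 examines what happens when the arms have different variances.

### 6.1 Case 1: A common variance

Suppose that at each of any number of interim analyses an arm is dropped if it is below a futility boundary or trails the leader by more than $g_j$. By Theorems 2.1 and 4.1, the design has strong error control and the required power throughout $\{\theta_1\ge0.545,\ \theta_2,\theta_3\le0.178\}$ if and only if
$$\mathrm{FWER}(0,0,0)\le0.05\qquad\text{and}\qquad\Pi(0.545,0.178,0.178)\ge0.9 .$$
Each of these probabilities can be evaluated by simulation at one configuration.

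This conclusion cannot be reached by comparing data sets one at a time. Take two stages of equal size with $g_1=3$. Assume that no efficacy or futility boundary is crossed at the first analysis, and that the final leader crosses $u_2$. The table shows a data set before and after raising $\theta_3$ by $3/n_1$, with the same noise.

| | Sums at analysis 1 | Sums at analysis 2 | Selected |
|---|---|---|---|
| Original | $(2,\,0,\,1)$ | $(5,\,6,\,-2)$ | Arm 2 |
| $\theta_3$ raised | $(2,\,0,\,4)$ | $(5,\,\text{dropped},\,4)$ | Arm 1 |

Improving arm 3 turns a wrong selection into a correct one. Theorem 4.1 shows that such data sets never outweigh the harm of raising all the inferior arms to $\delta_0$.

### 6.2 Case 2: Unequal variances

With unequal variances the effect in the table can dominate. Consider a selection design with three arms, $n_1=1$ and $n_2=2$, that drops the last-placed arm at the first analysis. Give arms 1 and 2 standard deviation $\eta$ and arm 3 standard deviation $1$. Let $\theta=(\delta,b,0)$ with $b\le0<\delta$.

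As $\eta\to0$, arm 1 beats arm 2 at both analyses with probability tending to one. It then fails to be selected exactly when arm 3 survives the first analysis and wins the second. Hence
$$1-\Pi(\delta,b,0)\longrightarrow P(\xi_1>b,\ \xi_1+\xi_2>2\delta),$$
where $\xi_1,\xi_2$ are independent standard normal variables. The limit is strictly larger for $b<0$ than for $b=0$. For any fixed $b<0$ and small enough $\eta$, the slippage configuration is therefore not least favourable.

## 7 Discussion

We have shown that the configurations customarily used to design multi-arm multi-stage studies are the exact worst cases, even when arms eliminate one another. The results place no restriction on the number of arms, the number or timing of the analyses, or the shape of the boundaries.

The variance must be common to the experimental arms, but it need not be known. Suppose the boundaries and later analysis times are chosen from the pooled variance estimate at the first analysis. That estimate is independent of all the cumulative sums, and its distribution does not depend on $\theta$. The theorems therefore apply conditionally on it, and their conclusions survive averaging. This does not extend to the pair-specific variance estimates of Kim and Nelson (2001).

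Some restriction on the dropping rule is also needed. Take three arms with $\sigma=1$ and $n_1=1$. Select the leader immediately if the range of the first-stage sums exceeds $g$, and otherwise continue all arms to $n_2$. Choose $g$ large, $\delta$ small and then $n_2$ large. The probability of correct selection is close to $1$ at $(\delta,0,0)$, but close to $1/2$ at $(\delta,0,-M)$ for large $M$. Here the fate of an arm depends on an arm ranked below it, which Definition 2.1 excludes. For the same reason our results do not cover the rules of Frazier (2014) or Dieker and Kim (2021).

We have not treated non-normal outcomes, arms that enter late, or the maximum sample size when the trial can stop early for efficacy. The first two need a replacement for the exchange step in Lemma A.2, which uses both the normal likelihood and the equal sample sizes of the remaining arms.

## Appendix A: Proof of Theorem 3.1

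The order $\preceq$ is unchanged by a common shift or a positive rescaling. Replacing $S_{k,j}$ by $(S_{k,j}-\theta^*n_j)/\sigma$, we may assume that $\sigma=1$, $\theta^*=0$ and $\theta_k\le0$ on $G$. We may also write $S_{k,j}=S_k(n_j)$, where $S_k(t)=\theta_kt+W_k(t)$ for independent standard Brownian motions $W_k$.

Extend any function on $\mathcal Y$ to unranked vectors by ranking its argument. For bounded Borel $f$ and $t\ge0$ put
$$P_tf(y)=E f(y+\sqrt t\,\xi),$$
where $\xi$ is a standard normal vector of length $|y|$. For $t>0$, the function $P_tf$ is symmetric and smooth on each $\mathbb R^m$, with bounded gradient.

On the set $\mathcal Y_m$ of ranked vectors of length $m$, use the coordinates
$$a_1=-y_1\in\mathbb R,\qquad a_r=y_{r-1}-y_r\in[0,\infty)\quad(2\le r\le m).$$
Then $y_l=-(a_1+\dots+a_l)$, so
$$\frac{\partial}{\partial a_r}=-\sum_{l\ge r}\frac{\partial}{\partial y_l}.\tag{A.1}$$
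A function is antitone if and only if both of the following hold:

(a) on each $\mathcal Y_m$ it is nondecreasing in every $a_r$;

(b) deleting the lowest entry of its argument does not decrease it.

**Lemma A.1.** *If $f$ is bounded, Borel and antitone, then so is $P_tf$ for $t>0$. In particular, for $y\in\mathcal Y_m$ and $1\le r\le m$,*
$$\sum_{i\ge r}\partial_iP_tf(y)\le0.\tag{A.2}$$

*Proof.* Fix $y\in\mathcal Y_m$ and $r$, and let $\varphi_t$ be the $N(0,t)$ density. For a permutation $\pi$ of $\{1,\dots,m\}$ put
$$p_\pi(z)=\prod_{l=1}^m\varphi_t(z_l-y_{\pi(l)}),\qquad\text{so that}\qquad P_tf(y)=\int_{\mathcal Y_m}f(z)\sum_\pi p_\pi(z)\,dz .$$
Define
$$w_l(z)=\sum_{\pi:\,\pi(l)\ge r}p_\pi(z),\qquad w_0=0,\qquad v_q=w_q-w_{q-1}.$$
Since $\partial p_\pi/\partial y_{\pi(l)}=-\partial p_\pi/\partial z_l$, differentiating under the integral gives
$$\sum_{i\ge r}\partial_iP_tf(y)=-\int_{\mathcal Y_m}f\sum_l\frac{\partial w_l}{\partial z_l}\,dz=\sum_{q=1}^m\int f\,\frac{\partial v_q}{\partial a_q}\,da.\tag{A.3}$$
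In the last step $a$ denotes the coordinates of $z$. We used $w_l=\sum_{q\le l}v_q$, Equation (A.1), and the fact that the change of variables has Jacobian of modulus one.

Clearly $v_1\ge0$. For $q\ge2$, let $\pi'$ be $\pi$ with its values at $q-1$ and $q$ exchanged. Then
$$v_q=\sum_{\pi:\,\pi(q-1)<r\le\pi(q)}(p_\pi-p_{\pi'}),\qquad
\frac{p_\pi}{p_{\pi'}}=\exp\Big\{\frac{(z_{q-1}-z_q)(y_{\pi(q-1)}-y_{\pi(q)})}{t}\Big\}.$$
For each $\pi$ in this sum the ratio is at least $1$, and it equals $1$ when $a_q=0$.

So for every $q$, with the other coordinates fixed, $v_q$ is nonnegative and tends to zero at both ends of the range of $a_q$. On that range $f$ is bounded and nondecreasing. Stieltjes integration by parts gives
$$\int f\,\frac{\partial v_q}{\partial a_q}\,da_q=-\int v_q\,df\le0 .$$
The derivatives have Gaussian tails, so Fubini's theorem applies in (A.3). This proves (A.2), and hence property (a) for $P_tf$.

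For property (b), note that (a) gives
$$P_tf(y)\le P_tf(y_1,\dots,y_{m-1},y_m-c)\qquad\text{for all }c>0.$$
As $c\to\infty$, the last entry is still the lowest after adding the noise, with probability tending to one. On that event, deleting it does not decrease $f$. As $f$ is bounded, the upper limit of the right-hand side is at most $P_tf(y_1,\dots,y_{m-1})$. ∎

For $A\subseteq G$ write $S_A(t)=(S_k(t))_{k\in A}$ and $\theta_A=(\theta_k)_{k\in A}$. The next lemma moves the change time across one stage.

**Lemma A.2.** *Fix $A\subseteq G$ and $0\le t_0<t_1$. Let $f$ be a random antitone function on $\mathcal Y$ that is uniformly bounded, jointly measurable and determined by the paths of the arms in $G$ up to time $t_0$. Suppose $f$ is unchanged when the paths of any two arms in $A$ are exchanged. Then*
$$E\,f(S_A(t_1))\ \ge\ E\,(P_{t_1-t_0}f)(S_A(t_0)).$$

*Proof.* The case $A=\emptyset$ is trivial. For $s\in[t_0,t_1]$ put $F_s=P_{t_1-s}f$ and
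$$\psi(s)=E\,F_s(S_A(s)).$$
This is the expected value of $f$ at time $t_1$ when the arms have their true means before time $s$ and mean zero afterwards. We must show that $\psi(t_1)\ge\psi(t_0)$.

Conditioning on the paths up to $t_0$ gives
$$\psi(s)=E\,F_{t_0}\big(S_A(t_0)+(s-t_0)\theta_A\big),$$
so $\psi$ is continuously differentiable on $[t_0,t_1]$. For $t_0<s<t_1$, the gradient $\nabla F_{t_0}$ is the convolution of $\nabla F_s$ with the centred normal density of covariance $(s-t_0)I$. Therefore
$$\psi'(s)=E\big[\theta_A\cdot\nabla F_s(S_A(s))\big].$$

Let $Y$ be the ranked version of $S_A(s)$. Let $\theta_{(r)}$ be the mean of the arm in rank $r$ at time $s$, and put $\theta_{(0)}=0$. Define
$$U_r=-\sum_{i\ge r}\partial_iF_s(Y).$$
Each $U_r$ is bounded, and nonnegative by Lemma A.1. The symmetry of $F_s$ and summation by parts give
$$\psi'(s)=\sum_{r=1}^{|A|}E\big[(\theta_{(r-1)}-\theta_{(r)})\,U_r\big].\tag{A.4}$$
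The term $r=1$ is nonnegative because $\theta_{(1)}\le0$.

For $r\ge2$, let $B_{kl}$ be the event that arm $k$ has rank $r-1$ and arm $l$ has rank $r$ at time $s$. The $r$th term of (A.4) equals
$$\sum_{k,l\in A:\ \theta_k>\theta_l}(\theta_k-\theta_l)\big(E[U_r\mathbf 1_{B_{kl}}]-E[U_r\mathbf 1_{B_{lk}}]\big).$$
Let $E_0$ denote expectation when all the means in $G$ are zero. The true law of the paths up to time $s$ has density
$$\Lambda=\prod_{i\in G}\exp\{\theta_iS_i(s)-\theta_i^2s/2\}$$
with respect to this law. Exchanging the paths of $k$ and $l$ preserves the zero-mean law and $U_r$, and it interchanges $B_{kl}$ and $B_{lk}$. Hence
$$E[U_r\mathbf 1_{B_{lk}}]=E_0\Big[U_r\mathbf 1_{B_{kl}}\,\Lambda\,e^{-(\theta_k-\theta_l)(S_k(s)-S_l(s))}\Big]\le E[U_r\mathbf 1_{B_{kl}}].$$
The inequality holds because the pre-change contrast $S_k(s)-S_l(s)$ is nonnegative on $B_{kl}$. Every term of (A.4) is therefore nonnegative, so $\psi'\ge0$. ∎

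*Proof of Theorem 3.1.* Put $\Phi_J=\Phi$. For $j=J,\dots,1$ define
$$\Psi_j(y^1,\dots,y^{j-1};\,\cdot\,)=P_{\Delta_j}\big[\Phi_j(y^1,\dots,y^{j-1},\,\cdot\,)\big],$$
and for $j\ge2$ define
$$\Phi_{j-1}(y^1,\dots,y^{j-1})=\Psi_j\big(y^1,\dots,y^{j-1};R_{j-1}(y^{j-1})\big).$$
Let $\Phi_0=\Psi_1(0_{m^*})$, where $0_m$ is the zero vector of length $m$. By construction, $\Phi_0=E\,\Phi(Y_1^*,\dots,Y_J^*)$.

Suppose $\Phi_j$ is antitone in each argument. Then $\Psi_j$ is antitone in its last argument by Lemma A.1, and in the others because $P_{\Delta_j}$ is an average. As $R_{j-1}$ preserves $\preceq$, the function $\Phi_{j-1}$ is antitone in each argument too. By induction this holds for all the $\Phi_j$ and $\Psi_j$.

Now fix $j$ and $A\subseteq G$, and take
$$f=\mathbf 1\{A_j=A\}\,\Phi_j(Y_1,\dots,Y_{j-1},\,\cdot\,).$$
The scheme is symmetric, so exchanging the paths of two arms in $A$ changes neither the event $\{A_j=A\}$ nor the earlier ranked vectors. Lemma A.2 therefore applies with $t_0=n_{j-1}$ and $t_1=n_j$. Summing over $A$, and writing $Y_0^+=0_{|G|}$, we obtain
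$$E\,\Phi_j(Y_1,\dots,Y_j)\ge E\,\Psi_j(Y_1,\dots,Y_{j-1};Y_{j-1}^+)\ge E\,\Phi_{j-1}(Y_1,\dots,Y_{j-1}).$$
The second inequality uses $Y_{j-1}^+\preceq R_{j-1}(Y_{j-1})$ when $j\ge2$, and $0_{|G|}\preceq0_{m^*}$ when $j=1$. Chaining these inequalities from $j=J$ to $j=1$ proves the theorem. ∎

## Appendix B: Proofs of Theorems 2.1, 4.1, 4.2 and 5.1

In each proof we condition on the control data and on the data of all arms outside a group $G$. These are independent of the data in $G$ and can be treated as constants.

For $|y|\le K$, let $R_j(y)$ consist of the entries $y_r$ for which
$$d_j\big(C_j-y_r;\ y_1-y_r,\dots,y_{r-1}-y_r,0,\dots,0\big)=0 .$$
For $|y|\le K-1$ and $x\in\mathbb R$, define $R_j^x(y)$ in the same way, with one of the padding zeros replaced by $(x-y_r)^+$. This describes the dropping rule when one further arm, with sum $x$, is present.

**Lemma B.1.** *The vectors $R_j(y)$ and $R_j^x(y)$ are initial segments of $y$. Both maps preserve $\preceq$. If $x'\ge x$, then $R_j^{x'}(y)\preceq R_j^x(y)$.*

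*Proof.* Every argument of $d_j$ is nondecreasing in $r$, so the entries kept form an initial segment.

If $y\preceq y'$ and $q<r\le|y|$, then $y_r\le y'_r$ and $y_q-y_r\ge y'_q-y'_r$. So each argument of $d_j$ for rank $r$ is at least as large under $y$ as under $y'$. A rank kept under $y$ is thus kept under $y'$. The segment kept from $y$ is no longer than that kept from $y'$, and the two inherit the order.

Finally, increasing $x$ increases a deficit, which can only shorten the segment. ∎

*Proof of Theorem 2.1.* Let $G=\{k:\theta_k\le0\}$, which we may assume is nonempty. Define a scheme on $G$ by running the trial through all $J$ analyses while ignoring efficacy crossings by arms in $G$. Crossings by the other arms are also ignored in the first version of the theorem. In the second version they remove the arm concerned. This scheme is symmetric on $G$, and it agrees with the actual trial until that trial ends or first rejects a true hypothesis.

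An arm with a lower sum has larger deficits, so $Y_j^+$ is an initial segment of $Y_j$. Arms outside $G$ can only add deficits, so this segment is no longer than $R_j(Y_j)$. Hence $Y_j^+\preceq R_j(Y_j)$.

The function
$$\Phi(y^1,\dots,y^J)=\mathbf 1\big\{\text{there is no $j$ with $y^j\ne\emptyset$ and }\operatorname{top}(y^j)-C_j\ge u_j\big\}$$
is antitone in each argument. When $\Phi(Y_1,\dots,Y_J)=1$, no true hypothesis is rejected.

Apply Theorem 3.1 with $m^*=K$ and $\theta^*=0$. The reference chain is the trial under the global null with crossings ignored, and $\Phi(Y_1^*,\dots,Y_J^*)$ is the indicator that this trial rejects nothing. Averaging over the conditioning gives $1-\mathrm{FWER}(\theta)\ge1-\mathrm{FWER}(0,\dots,0)$. ∎

*Proof of Theorem 4.1.* Let $G=\{2,\dots,K\}$ and put
$$x'_j=S_{1,j},\qquad x_j=x'_j-(\theta_1-\delta_1)n_j\le x'_j .$$
The sequence $x$ has the distribution of the sums of an arm with mean $\delta_1$.

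Define a scheme on $G$ by applying the dropping rule at every analysis, ignoring efficacy crossings and always counting arm 1 as present. This scheme is symmetric, and it agrees with the actual trial for as long as the trial continues with arm 1 in it. By Lemma B.1,
$$Y_j^+=R_j^{x'_j}(Y_j)\preceq R_j^{x_j}(Y_j).$$

For any sequence $x$, let $\tau(x)$ be the first $j$ with $x_j-C_j\ge u_j$. Define $\Phi^x(y^1,\dots,y^J)$ to be $1$ if $\tau=\tau(x)$ exists and the following three conditions hold, and $0$ otherwise:

1. $\operatorname{top}(y^i)<C_i+u_i$ for all $i<\tau$;
2. $d_i\big(C_i-x_i;\ (y^i_1-x_i)^+,(y^i_2-x_i)^+,\dots,0\big)=0$ for all $i<\tau$, with zeros as padding;
3. $\operatorname{top}(y^\tau)<x_\tau$.

These say that no rival stops the trial earlier, that arm 1 is not dropped, and that arm 1 leads when it crosses. So $\Phi^{x'}(Y_1,\dots,Y_J)$ is almost surely the indicator that arm 1 is selected. Each condition is preserved when a vector $y^i$ is moved down in the order $\preceq$. Hence $\Phi^x$ is antitone in each argument.

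We next check that $\Phi^{x'}\ge\Phi^x$. Suppose $\Phi^x=1$. Then $\tau'=\tau(x')\le\tau(x)$, and conditions 1 and 2 hold for $x'$ because $x'\ge x$. If $\tau'=\tau(x)$, condition 3 for $x'$ is immediate. If $\tau'<\tau(x)$, it follows from
$$\operatorname{top}(y^{\tau'})<C_{\tau'}+u_{\tau'}\le x'_{\tau'} .$$

Apply Theorem 3.1 with $m^*=K-1$, $\theta^*=\delta_0$ and the maps $R_j^{x_j}$. Conditionally on the control and arm 1,
$$E\,\Phi^{x'}(Y_1,\dots,Y_J)\ge E\,\Phi^{x}(Y_1,\dots,Y_J)\ge E\,\Phi^{x}(Y_1^*,\dots,Y_J^*).$$
After averaging over the conditioning, the left-hand side is $\Pi(\theta)$ and the right-hand side is $\Pi(\delta_1,\delta_0,\dots,\delta_0)$. ∎

*Proof of Theorem 4.2.* A selection design is unaffected by adding a constant to all the $\theta_k$, so we may assume $\max_{k\ge2}\theta_k=0$. Theorem 4.1 with $\delta_1=\delta$ and $\delta_0=0$ gives the lower bound. It is attained at $(\delta,0,\dots,0)$. ∎

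*Proof of Theorem 5.1.* Let $G$ consist of all $K$ arms. The design itself is a symmetric scheme, with $Y_j^+=R_j(Y_j)$ and $N_j=|Y_j|$. The function
$$\Phi(y^1,\dots,y^J)=-h(|y^1|,\dots,|y^J|)$$
is bounded and antitone in each argument. Apply Theorem 3.1 with $m^*=K$ and average over the control data. The last assertion follows from the invariance used in the proof of Theorem 4.2. ∎
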